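\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{NMT}{Theorem}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Ss}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Truncated Toeplitz operators]{Truncated Toeplitz operators of class $\Ss^p$, $0<p<1$,\\ on arbitrary model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe truncated Toeplitz operators of Schatten class $\Ss^p$, $0<p<1$, on the model space of an arbitrary inner function. The criterion uses oscillations of the symbol whose order grows like the iterated logarithm, and this rate of growth is sharp. We also characterize trace class products of two Hankel operators.
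\end{abstract}

\maketitle

\section{Introduction}\label{s1}
Let $\theta$ be a nonconstant inner function in the unit disk, and let $P_\theta$ be the orthogonal projection in $L^2(\T)$ onto the model space $K_\theta=H^2\ominus\theta H^2$. A function $\phi\in L^2(\T)$ generates the truncated Toeplitz operator
$$
A_\phi\colon f\mapsto P_\theta(\phi f),\qquad f\in K_\theta\cap L^\infty(\T).
$$
This class includes finite Toeplitz matrices and Toeplitz operators on the Paley-Wiener space. We refer to D.~Sarason \cite{Sar} for its general theory.

\medskip

Our aim is to decide from the symbol whether $A_\phi$ lies in the Schatten class $\Ss^p$, $0<p<1$, with no assumption on $\theta$. Let $\sigma_\pm$ be the Clark measures of $\theta$, that is, the mutually singular measures on $\T$ with Poisson integrals $\operatorname{Re}\frac{1\pm\theta}{1\mp\theta}$. The function $\psi=P_{\theta^2}(\theta\phi)$ has boundary values in $L^2(\sigma_++\sigma_-)$, see \cite{Clark}, \cite{Polt}. The answer will be given in terms of the divided difference
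$$
L_\psi(x,y)=\frac{\psi(x)-\psi(y)}{x-y}.
$$

We first define the relevant oscillation. Let $\mu,\nu$ be finite positive Borel measures on $\T$ and let $L\in L^2(\nu\times\mu)$. An \emph{arc} is a connected subset of $\T$, possibly a point. A \emph{cell} is a union of at most two arcs. For a cell $E$ put $D_0(E)=1$ and
\begin{gather*}
D_k(E)=\frac1{(k!)^2}\int_{E^k}\int_{E^k}\bigl|\det\bigl(L(x_i,y_j)\bigr)_{i,j=1}^k\bigr|^2\,d\nu^k(x)\,d\mu^k(y),\\
\osc(L,E,k)=\bigl(D_{k+1}(E)/D_k(E)\bigr)^{1/2},
\end{gather*}
with the convention $0/0=0$. Thus $\osc(L_\psi,E,0)^2$ is the Dirichlet integral of $\psi$ over $E$, and $\osc(L_\psi,E,k)$ vanishes if $\psi$ agrees on $E$ with a rational function of degree at most $k$. Given a sequence of positive integers $\{k_m\}_{m\ge1}$, set
$$
\omega_m(L)=\sup\min_{1\le i\le m}\osc(L,E_i,k_m),\qquad
\|L\|_{\Bb_p}^p=\|L\|_{L^2(\nu\times\mu)}^p+\sum_{m\ge1}k_m\,\omega_m(L)^p,
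$$
where the supremum is over all families of $m$ pairwise disjoint cells. If $L$ is not square summable, we put $\|L\|_{\Bb_p}=\infty$. Finally, let $\log^*m$ be the iterated logarithm: the least $j\ge1$ such that $j$ applications of $\log_2$ turn $m$ into a number not exceeding~$1$.

\medskip

We prove the following criterion.
\begin{Thm}\label{t1}
For every $0<p<1$ there is a positive integer $\kappa$ with the following property. Let $\theta$ be a nonconstant inner function, $\phi\in L^2(\T)$, $\psi=P_{\theta^2}(\theta\phi)$, and take $\mu=\sigma_+$, $\nu=\sigma_-$, $k_m=\kappa\log^*m$. Then $A_\phi\in\Ss^p(K_\theta)$ if and only if $\|L_\psi\|_{\Bb_p}<\infty$. The ratio of $\|A_\phi\|_{\Ss^p}$ and $\|L_\psi\|_{\Bb_p}$ lies between two positive constants determined by $p$ alone.
\end{Thm}

For analytic symbols the problem reduces to the theorem of V.~Peller and S.~Semmes on Hankel operators, see \cite{PeBook}, \cite{LR}. For general symbols it was solved on the Paley-Wiener space by R.~Rochberg \cite{Roch} when $p\ge1$ and by V.~Peller \cite{Pe88} when $p<1$. P.~Lopatto and R.~Rochberg \cite{LR} treated $p=2$ and several special classes of inner functions. The usual approach is to split the symbol into analytic and anti-analytic parts. This is impossible on a general model space, where the parts of a rank one operator can be unbounded, see \cite{LR} and the survey \cite{CFT}.

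The result closest to Theorem~\ref{t1} is due to R.~Bessonov \cite{Bes18}. On the Paley-Wiener space $\sigma_++\sigma_-$ becomes the counting measure of a lattice, and he shows that membership in $\Ss^p$ is governed by polynomial oscillations of $\psi$ on this lattice of the fixed order $[1/p]$. A similar description for one-component inner functions is conjectured in \cite{Bes15}; we do not address that conjecture. One could expect a fixed order to suffice in Theorem~\ref{t1} as well. It does not, and the iterated logarithm is the exact rate up to a constant factor.

\begin{Thm}\label{t2}
Let $0<p<1$. There exist an inner function $\theta$ and an operator $A_\phi\in\Ss^p(K_\theta)$ such that $\sum_m\omega_m(L_\psi)^p=\infty$ whenever $k_m\le\frac12\log^*m$ for all large~$m$. In particular, this happens for every bounded sequence $\{k_m\}$.
\end{Thm}

Theorem~\ref{t1} is a special case of a result on operators that commute with multiplication by $z$ up to finite rank. Put $\lg_1m=\log^*m$, and $\lg_rm=\lceil\log_2\log_2(m+3)\rceil$ for integers $r\ge2$.

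\begin{Thm}\label{t3}
Let $0<p\le1$, $r\ge1$, and $k_m=\kappa\lg_rm$, where the integer $\kappa$ is sufficiently large in terms of $p$ and $r$. Let $T\colon L^2(\mu)\to L^2(\nu)$ be an integral operator with kernel $L\in L^2(\nu\times\mu)$ such that $\rank(zT-Tz)\le2r$. Then
$$
c^{-1}\|L\|_{\Bb_p}\le\|T\|_{\Ss^p}\le c\,\|L\|_{\Bb_p},\qquad c=c(p,r,\kappa).
$$
\end{Thm}

In Section~\ref{s6} we use it to characterize products of two Hankel operators and commutators of two Toeplitz operators in $\Ss^p$, $0<p\le1$. Compact products of Hankel operators were described in \cite{ACS}, \cite{Vol}.

\medskip

The class $\Ss^p$, $p<1$, is not locally convex, and passing to the block diagonal part of an operator is unbounded on it. Our main task is to control the diagonal blocks nevertheless. We use Pontryagin's invariant subspace theorem in place of the Adamyan-Arov-Krein theorem, and Schottky's theorem to treat many scales at once. The indefinite metric approach to the Adamyan-Arov-Krein theory goes back to \cite{BH}, \cite{TV}. Estimates by rational functions for matrices of low displacement rank, as in Lemma~\ref{l4}, can be found in \cite{BT}. For a related problem on canonical systems, where small exponents also require a new kind of criterion, see~\cite{LRW}.

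\section{Almost invariant subspaces}\label{s2}
We write $s_1(T)\ge s_2(T)\ge\dots$ for singular values, $\|T\|_p$ for $\|T\|_{\Ss^p}$, $P_N$ for the orthogonal projection onto $N$, and $\Pi_s$ for the polynomials of degree less than $s$. The length of an arc $I$ is $|I|$, and $\chi_E$ is the indicator of a set $E$.

Let $\G$ be a subspace of $L^2(\mu)$. A finite-dimensional subspace $N\subset L^2(\mu)$ will be called \emph{$\G$-invariant} if $zN\subset N+\G$. A finite sum of such subspaces is again $\G$-invariant. In this section we remove the large singular values of $T$ by means of $\G$-invariant subspaces. We need the following classical fact, see Chapter~IX in~\cite{Bog}.

\begin{NMT}[L.~Pontryagin, I.~Iokhvidov]
Let $G$ be a bounded invertible self-adjoint operator whose negative spectral subspace has finite dimension $n$. Let $W$ be a bounded invertible operator with $W^*GW=G$. Then $W$ has an invariant subspace of dimension $n$ on which $(Gu,u)\le0$.
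\end{NMT}

\begin{Lem}\label{l1}
Let $T\colon L^2(\mu)\to L^2(\nu)$ be compact and $\rank(zT-Tz)\le2r$. There are subspaces $\G\subset L^2(\mu)$, $\G'\subset L^2(\nu)$ of dimension at most $r$ with the following property. Whenever $t>s_{d+1}(T)$, there exist a $\G$-invariant subspace $N$ and a $\G'$-invariant subspace $N'$, both of dimension at most $d$, such that
$$
\|(1-P_{N'})T(1-P_N)\|\le t.
$$
\end{Lem}
\begin{proof}
Write $zT-Tz=B_1+B_2$ with $\rank B_i\le r$, and put $\G'=\ran B_1$, $\G=z\ran B_2^*$. If $zf\perp\G$ and $zf'\perp\G'$, then $(Tzf,zf')=(Tf,f')$. On the space $H=L^2(\mu)\oplus L^2(\nu)$ consider the operator $U$ of multiplication by $z$ and the form
$$
[u,v]=(Gu,v),\qquad G=t-\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.
$$
We have $[Uu,Uv]=[u,v]$ for all $u,v$ in $D=U^{-1}(\G\oplus\G')^\perp$.

Let $\{v_i\}$ be a basis of $D^\perp$. The determinant of the matrix $(G^{-1}v_i,v_j)$ is analytic in $t$ off a countable compact set, and it is nonzero for large $t$. Decreasing $t$ slightly, we may assume that $G$ is invertible and that this determinant is nonzero. Then the form is nondegenerate on $G^{-1}D^\perp$, which is the companion $D^{[\perp]}$ of $D$ with respect to the form. Hence $H=D\dotplus D^{[\perp]}$ and the form is nondegenerate on $D$. The subspace $UD$ is isometric to $D$ and has the same finite codimension, so $H=UD\dotplus(UD)^{[\perp]}$.

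The form has $n\le d$ negative squares on $H$. Since the number of negative squares is additive, the two companions have the same dimension and signature. Therefore $U|_D$ extends to a bounded invertible operator $W$ with $W^*GW=G$.

Let $M_0$ be the invariant subspace of $W$ given by the theorem above, and let $M=GM_0$. The operator $W^{-1}-U^{-1}$ vanishes on $UD$, so $(W^{-1})^*-U$ takes values in $\G\oplus\G'$. As $(W^{-1})^*G=GW$, we obtain $UM\subset M+(\G\oplus\G')$. The form is nonnegative on $M^\perp=M_0^{[\perp]}$. Indeed, a negative vector there would span with $M_0$ a nonpositive subspace of dimension $n+1$.

Let $N$, $N'$ be the projections of $M$ to the two summands of $H$. They are $\G$- and $\G'$-invariant, respectively. For $f\perp N$ and $f'\perp N'$ we have $f\oplus f'\in M^\perp$, whence $2\operatorname{Re}(Tf,f')\le t(\|f\|^2+\|f'\|^2)$. This is the required estimate.
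\end{proof}

\begin{Lem}\label{l2}
Let $\dim\G\le r$, and let $N$ be $\G$-invariant, $\dim N=d\ge1$. There are an orthonormal basis $\{f_i\}$ of $N$, points $\lambda_i\in\T$, and a subspace $\Gamma\subset N+\G$ of dimension at most $r$ such that $(z-\lambda_i)f_i\in\Gamma$ for all $i$. If $\G$ is spanned by one function $g$, then every $\gamma\in\Gamma$ satisfies $v\gamma=ug$ for some $u,v\in\Pi_{d+1}$, $v\not\equiv0$.
\end{Lem}
\begin{proof}
Multiplication by $z$ maps a subspace of codimension at most $r$ in $N$ isometrically into $N$. Extend this isometry to a unitary operator $W$ on $N$. Take for $f_i$, $\lambda_i$ its eigenvectors and eigenvalues, and put $\Gamma=(z-W)N$. In the second assertion we can write $zf=Bf+c(f)g$ for $f\in N$, where $B$ is an operator on $N$. By induction, $z^jf-B^jf\in g\Pi_j$. If $v$ is the characteristic polynomial of $B$, then $vN\subset g\Pi_d$, and so $v(N+\G)\subset g\Pi_{d+1}$.
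\end{proof}

For each $N$ we fix one such basis and call the points $\lambda_i$ the \emph{nodes} of $N$.

\section{Local approximation of almost invariant subspaces}\label{s3}
Let $\Pp$ be a finite partition of $\T$ into arcs. A subspace $V\subset L^2(\mu)$ is \emph{$\Pp$-local} if $\chi_IV\subset V$ for every $I\in\Pp$. Fix a positive integer $s$. In this section the constants implied by $\lesssim$ depend only on $r$ and $s$.

\begin{Prop}\label{p1}
Let $\dim\G\le r$, and let $N_1\supset N_2\supset\dots$ be $\G$-invariant subspaces with $\dim N_j\le2^{-j}n$ for a positive integer $n$. For every partition $\Pp$ into $m$ arcs there is a $\Pp$-local subspace $V$ such that
$$
\dim V\lesssim n+m\lg_rn,\qquad \|(1-P_V)P_{N_j}\|_2\lesssim2^{-sj/8}\sqrt n,\quad j\ge1.
$$
\end{Prop}

We use two dyadic grids on $\T$: the standard grid of half-open arcs and its rotation by $2\pi/3$. Let $d(x,y)$ be the distance along the circle. Endpoints of generation $j$ in different grids are at least $2\pi\cdot2^{-j}/3$ apart. This gives a well-known property \cite{Mei}: for $x\ne y$, in one of the grids the smallest arc $\Delta$ containing $x$ and $y$ satisfies
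\begin{equation}\label{e1}
|\Delta|\le6\,d(x,y)\le10|x-y|.
\end{equation}

Let $\Lambda\subset\T$ be finite and $0<\delta,\eta<1$. An arc $I\subset\T\setminus\Lambda$ is \emph{$\eta$-short} for $\Lambda$ if $|I|\le\eta\dist(I,\Lambda)$. It is \emph{$\delta$-deep} for $\Lambda$ if there is $c\in\Lambda$ such that, for each $\lambda\in\Lambda$, one of the inequalities
\begin{equation}\label{e2}
|\lambda-c|\le\delta|x-c|,\qquad |x-c|\le\delta|\lambda-c|
\end{equation}
holds for all $x\in I$. Both properties pass to subarcs.

\begin{Lem}\label{l3}
If $\Lambda\ne\varnothing$, then $\T\setminus\Lambda$ can be split into $\lesssim\#\Lambda\cdot\eta^{-1}\log(2/\delta)$ arcs, each of which is $\eta$-short or $\delta$-deep.
\end{Lem}
\begin{proof}
After halving $\delta$ and $\eta$, we may use the distance $d$ in the definitions. Bisect every component of $\T\setminus\Lambda$. Let $H$ be one of the halves and $c\in\Lambda$ its endpoint, so that $d(x,\Lambda)=d(x,c)$ on $H$. Call an integer $i$ active for $H$ if $2^i\le|H|$ and $2^i\le d(\lambda,c)<2^{i+1}$ for some $\lambda\in\Lambda$. Let $a_H$ be the number of active integers.

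We claim that $\sum_Ha_H\lesssim\#\Lambda$. To an active pair $(H,i)$ assign the arc $\Delta$ from \eqref{e1} for the points $c$, $\lambda$. Both halves of $\Delta$ meet $\Lambda$, and each grid has fewer than $\#\Lambda$ arcs with this property. Since $2^i\le|\Delta|\le12\cdot2^i$, a given $\Delta$ leaves boundedly many choices of $i$. It also leaves boundedly many choices of $H$, because these arcs are disjoint, have an endpoint in $\Delta$, and have length at least $|\Delta|/12$. This proves the claim.

Call $x\in H$ bad if $\delta<d(\lambda,c)/d(x,c)<1/\delta$ for some $\lambda\in\Lambda$. In this case $\log_2d(x,c)$ is within $\log_2(2/\delta)$ of an active integer or of $\log_2|H|$. Cut $H$ at the points where $d(x,c)=(1+\eta)^{-l}|H|$, $l\ge1$. All pieces are $\eta$-short, and the number of those containing bad points is $\lesssim(a_H+1)\eta^{-1}\log(2/\delta)$. Keep these pieces and merge the others into maximal arcs. By continuity, the merged arcs are $\delta$-deep.
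\end{proof}

\begin{Lem}\label{l4}
Let $\Lambda$ contain the nodes of a $\G$-invariant subspace $N$, and let $I$ be $\delta$-deep or $\delta$-short for $\Lambda$. There is $V_I\subset\chi_IL^2(\mu)$ with $\dim V_I\le2rs$ and
$$
\|(\chi_I-P_{V_I})P_N\|_2\le\delta^s\|\chi_IP_N\|_2.
$$
\end{Lem}
\begin{proof}
Let $I$ be deep. According to which inequality in \eqref{e2} holds for $\lambda_i$, put $\xi_i=(\lambda_i-c)/(z-c)$ or $\xi_i=(z-c)/(\lambda_i-c)$. Then $|\xi_i|\le\delta$ on $I$, and by Lemma~\ref{l2} the function $\chi_I(1-\xi_i^s)f_i$ lies in the span of $\chi_I(z-c)^{-s}\Pi_{2s}\Gamma$. Let $V_I$ be the span of these functions. The distance from $\chi_If_i$ to $V_I$ is at most $\delta^s\|\chi_If_i\|$, and it remains to sum the squares. If $I$ is short, take any $c\in I$. The second inequality in \eqref{e2} then holds for all nodes, and the same functions lie in the span of $\chi_I\Pi_s\Gamma$.
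\end{proof}

The space $V_I$ depends on $N$ through $\Gamma$. The next lemma shows that for $r=1$ one space of bounded dimension serves exponentially many $N_j$. We use Schottky's theorem in the following form, see Chapter~XII in \cite{Con}. If $f$ is analytic in a disk, omits the values $0$ and $1$, and $1/2\le|f|\le2$ at the center, then $|f|$ and $1/|f|$ are bounded by an absolute constant in the concentric disk of half the radius.

\begin{Lem}\label{l5}
In the setting of Proposition~\ref{p1}, let $r=1$, $a\le b$, and $N_b\ne\{0\}$. There are a partition of $\T$ into $\lesssim b^32^{-3a/4}n$ arcs $I$ and subspaces $V_I\subset\chi_IL^2(\mu)$ of dimension at most $3s$ such that $V=\bigoplus V_I$ satisfies
$$
\|(1-P_V)P_{N_j}\|_2\lesssim2^{-sj/4}\sqrt n,\qquad a\le j\le b.
$$
\end{Lem}
\begin{proof}
The indices $j$, $l$ below run over $[a,b]$. Let $g$ span $\G$. By Lemma~\ref{l2}, the basis of $N_j$ has the form
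$$
f_{ji}=\frac{c_{ji}\gamma_j}{z-\lambda_{ji}},\qquad \gamma_j=gR_j,\qquad R_j=\frac{u_j}{v_j},
$$
off the nodes and the zeros of $v_j$. Here $\gamma_j\in L^2(\mu)$, and $u_j$, $v_j$ have degree at most $\dim N_j$. Write $R^\#(z)=\overline{R(1/\bar z)}$ and define rational functions
$$
F_j(z)=-\sum_i\frac{|c_{ji}|^2\lambda_{ji}z}{(z-\lambda_{ji})^2},\qquad\Phi_j=R_jR_j^\#F_j.
$$
On $\T$ we have $F_j=\sum_i|c_{ji}|^2/|z-\lambda_{ji}|^2$. So $\sum_i|f_{ji}|^2=|g|^2\Phi_j$ almost everywhere with respect to $\mu$ off the same finite set.

\medskip

We first construct the partition. Let $Z_j$ consist of the following points, taken for all $l\ge j$:
\begin{itemize}
\item the nodes of $N_l$, the zeros of $v_l$, the zeros of $u_l$ if $u_l\not\equiv0$, and the reflections of these points in $\T$;
\item if $\Phi_j\Phi_l\not\equiv0$, the solutions of the equations
$$
\rho/\rho^\#=1,\qquad \Phi_j/\Phi_l=2^q\quad(q\in\mathbb Z,\ |q|\le2sb),
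$$
where $\rho=R_j/R_l$; an equation with constant left side is omitted.
\end{itemize}
Put $\Lambda_j=\{w/|w|:w\in Z_j,\ w\ne0,\infty\}$. Counting degrees gives $\#\Lambda_j\lesssim b^22^{-j}n$. Apply Lemma~\ref{l3} to $\Lambda_j$ with $\delta=2^{-b}$ and $\eta_j=2^{-j/4}/80$, and add the points of $\Lambda_j$ as separate arcs. The common refinement of these partitions has $\lesssim\sum_jb^32^{-3j/4}n\lesssim b^32^{-3a/4}n$ arcs.

Let $I$ be one of them. Put $\eps=\delta^s$ and $m_j(I)=\|\chi_IP_{N_j}\|_2^2$. We will find $V_I$ such that
\begin{equation}\label{e3}
\|(\chi_I-P_{V_I})P_{N_j}\|_2^2\lesssim2^{-sj/2}m_j(I)+\eps^2\sum_lm_l(I)\quad\text{for all }j.
\end{equation}
The lemma then follows by summation, because $\sum_I\sum_lm_l(I)=\sum_l\dim N_l\le n$.

If $I$ is a point, take $V_I=\chi_IL^2(\mu)$. Otherwise $I$ avoids all the sets $\Lambda_j$. Call $j$ negligible if $\Phi_j\le\eps^2\Phi_l$ throughout $I$ for some $l$. For such $j$ estimate \eqref{e3} holds with any $V_I$. For every other $j$ the function $\Phi_j$ is positive and continuous on $I$. Next, let $l_0$ be the least index such that $I$ is $\delta$-deep for $\Lambda_{l_0}$, and put $l_0=b+1$ if there is none. If $l_0\le b$, apply Lemma~\ref{l4} to $N_{l_0}$. Since the subspaces are nested, the resulting space of dimension at most $2s$ gives \eqref{e3} for all $j\ge l_0$.

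\medskip

It remains to treat the nonnegligible indices smaller than $l_0$. Let $l$ be the largest of them. We show that the space $\chi_I\gamma_l\Pi_s$ serves them all. Take such an index $j\le l$. The arc $I$ is $\eta_j$-short for $\Lambda_j$. Since neither $j$ nor $l$ is negligible and $I$ is connected, there is $x\in I$ with $\eps^2<\Phi_j(x)/\Phi_l(x)<\eps^{-2}$. Put $t=\dist(x,\Lambda_j)$. As $|x-w/|w||\le2|x-w|$, the disk $|z-x|<t/20$ does not meet $Z_j\cup\{0\}$.

In this disk each nonzero term of $F_j$ differs from its positive value at $x$ by at most half of that value. Hence $|F_j(z)/F_j(x)-1|\le1/2$, and the same is true for $F_l$. Therefore $\rho/\rho^\#$ and $\Phi_j/\Phi_l$ are analytic and have no zeros in the disk. Choose $q$ so that $2^{-q}\Phi_j(x)/\Phi_l(x)\in[1,2)$; then $|q|\le2sb$. Each of the functions $\rho/\rho^\#$ and $2^{-q}\Phi_j/\Phi_l$ is constant or omits the value $1$, and the first is unimodular at $x$. Schottky's theorem and the identity
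$$
\rho^2=\frac{\rho}{\rho^\#}\cdot\frac{\Phi_j}{\Phi_l}\cdot\frac{F_l}{F_j}
$$
show that $|\rho(z)|$ is comparable to $|\rho(x)|$ for $|z-x|\le t/40$, with absolute constants.

On $I$ we have $f_{ji}=\gamma_lh_i$, where $h_i=c_{ji}\rho/(z-\lambda_{ji})$. The function $h_i$ is analytic in the last disk, and its modulus there is comparable to $|h_i(x)|$. Since $|I|\le2^{-j/4}t/80$, its Taylor polynomial of degree $s-1$ at $x$ approximates it on $I$ with pointwise error $\lesssim2^{-sj/4}|h_i|$. So the distance from $\chi_If_{ji}$ to $\chi_I\gamma_l\Pi_s$ is $\lesssim2^{-sj/4}\|\chi_If_{ji}\|$. This proves \eqref{e3}.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{p1}.} Only the indices with $N_j\ne\{0\}$ matter, and they do not exceed $\log_2n$. We divide them into groups $[a_i,a_{i+1})$, where $a_1=1$.

For $r=1$ take $a_{i+1}=a_i+\lceil2^{a_i/6}\rceil$. Since $a_{i+2}\ge2^{a_i}$ for large $i$, there are $\lesssim\log^*n$ groups. Lemma~\ref{l5} serves the $i$-th group with $\lesssim2^{-a_i/4}n$ arcs.

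For $r\ge2$ take $a_{i+1}=2a_i$, so that there are $\lesssim\lg_rn$ groups. Apply Lemmas~\ref{l3} and~\ref{l4} to $N_{a_i}$ and its nodes with $\delta=\eta=2^{-a_i/4}$, and put $V_I=\chi_IL^2(\mu)$ when $I$ is a node. We get $\lesssim a_i2^{-3a_i/4}n$ arcs, and for $j$ in the group the error is at most $2^{-sa_i/4}\sqrt n\le2^{-sj/8}\sqrt n$.

In both cases the total number of arcs is $\lesssim n$, and $\dim V_I\lesssim1$ on each arc. Refining the partition of one group by $\Pp$ adds at most $m$ arcs. Restrict the spaces $V_I$ to the new arcs and let $V$ be the sum of all these restrictions over all groups. \qed

\section{Proof of Theorem~\ref{t3}. Necessity}\label{s4}
From now on the implied constants depend only on $p$ and $r$. Put $T_E=\chi_ET\chi_E$, and let $e_k(T)=(\sum_{i>k}s_i(T)^2)^{1/2}$ be the distance in $\Ss^2$ from $T$ to the operators of rank at most $k$. The following estimate is known from the theory of volume sampling \cite{GS}.

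\begin{Lem}\label{l6}
For every cell $E$ and $0\le j\le k$ we have
$$
\frac{e_k(T_E)^2}{k+1}\le\osc(L,E,k)^2\le\frac{e_j(T_E)^2}{k+1-j}.
$$
\end{Lem}
\begin{proof}
The number $D_k=D_k(E)$ is the squared Hilbert-Schmidt norm of the $k$-th exterior power of $T_E$. Hence $D_k=\sum_{\#A=k}t_A$, where $t_A=\prod_{i\in A}t_i$ and $t_i=s_i(T_E)^2$. We have
$$
(k+1)D_{k+1}=\sum_{\#A=k}t_A\sum_{i\notin A}t_i\ge D_k\,e_k(T_E)^2.
$$
A set of $k+1$ indices contains at least $k+1-j$ indices greater than $j$, which gives $(k+1-j)D_{k+1}\le D_k\,e_j(T_E)^2$. Finally, if $D_k=0$, then $e_k(T_E)=0$.
\end{proof}

Let $T\ne0$ be as in Theorem~\ref{t3}. For $j\ge0$ define positive numbers
$$
\beta=\tfrac1p-\tfrac12,\qquad\eps_j=e_{2^j-1}(T)+2^{-(\beta+1)j}\|T\|_2,\qquad x_j=2^{\beta j}\eps_j.
$$
The inequalities $s_{2^{j+1}}(T)<2^{-j/2}\eps_j$ and $e_{2^j-1}(T)^p\le\sum_{i\ge j}2^{ip/2}s_{2^i}(T)^p$ give
\begin{equation}\label{e4}
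\|T\|_p^p\lesssim\sum_{j\ge0}x_j^p\lesssim\|T\|_p^p.
\end{equation}

\begin{Lem}\label{l7}
There are operators $T_0,T_1,\dots$ with $\|T_i\|_2\le2\eps_i$ and $\rank(zT_i-T_iz)\le6r$ that have the following property. For every $J\ge0$ and every partition $\Pp$ into $m$ arcs there exist $\Pp$-local subspaces $V\subset L^2(\mu)$, $V'\subset L^2(\nu)$ such that
\begin{gather}
\dim V+\dim V'\lesssim2^J+m\lg_r2^J,\label{e5}\\
\|Q'(T-T_i)Q\|_2\lesssim2^{-\beta J}\sum_{j\le i}2^{j-J}x_j,\qquad0\le i\le J,\label{e6}
\end{gather}
where $Q=1-P_V$ and $Q'=1-P_{V'}$.
\end{Lem}
\begin{proof}
Apply Lemma~\ref{l1} with $d=2^{j+1}-1$ and $t=2^{-j/2}\eps_j$ for each $j\ge0$. Taking partial sums of the resulting subspaces, we get increasing sequences $M_j$, $M_j'$ of $\G$- and $\G'$-invariant subspaces of dimension at most $2^{j+2}$. Let $P_j$, $P_j'$ be the corresponding projections, and let $T_j=(1-P_j')T(1-P_j)$. Then $\|T_j\|\le2^{-j/2}\eps_j$ and $s_i(T_j)\le s_i(T)$ for all $i$, so $\|T_j\|_2^2\le2\eps_j^2$.

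The operator $(1-P_j)zP_j$ has rank at most $r$. The operator $P_jz(1-P_j)$ has the same rank, since the two defect operators of a contraction on a finite-dimensional space have equal ranks. So the commutators of $z$ with $P_j$ and with $P_j'$ have rank at most $2r$, and $\rank(zT_j-T_jz)\le6r$.

Use Proposition~\ref{p1} with $n=2^{J+3}$ and $s=\lceil8/p\rceil+8$ for the sequence $M_J\supset\dots\supset M_0\supset\{0\}\supset\dots$, and likewise for $M_j'$. We obtain \eqref{e5} and
$$
\|P_jQ\|_2+\|Q'P_j'\|_2\lesssim2^{-(\beta+3/2)(J-j)}2^{J/2}=2^{-(\beta+1)(J-j)}2^{j/2},\qquad j\le J.
$$
With $T_{-1}=T$ we have $T_{j-1}-T_j=P_j'T_{j-1}+(1-P_j')T_{j-1}P_j$. Hence
$$
\|Q'(T_{j-1}-T_j)Q\|_2\lesssim2^{-(\beta+1)(J-j)}\eps_{\max(j-1,0)},
$$
and summation over $j\le i$ gives \eqref{e6}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t3} (the left inequality).} Take $m$ disjoint cells and put $k=k_m$. There is a partition $\Pp$ into at most $4m$ arcs such that each of the cells is a union of arcs from $\Pp$. For this partition, \eqref{e5} reads $\dim V+\dim V'\le C_1(2^J+m\lg_r2^J)$, where $C_1=C_1(p,r)\ge1$. Define $J$ by
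$$
2^J\le km/(8C_1)<2^{J+1}.
$$
We have $\lg_r(km)\lesssim\lg_rk+k/\kappa$ and $k\ge\kappa$. So, if $\kappa$ is large in terms of $p$ and $r$, then $J\ge0$ and $C_1\lg_r(km)\le k/8$. Consequently, $\dim V+\dim V'\le km/4$.

At least half of our cells $E$ satisfy $\dim\chi_EV+\dim\chi_EV'\le k/2$. For them $T_E-Q'T_EQ$ has rank at most $k/2$, and Lemma~\ref{l6} gives $\osc(L,E,k)^2\le\frac2k\|Q'T_EQ\|_2^2$. The projections $Q$, $Q'$ commute with $\chi_E$, so $\sum_E\|Q'T_EQ\|_2^2\le\|Q'TQ\|_2^2$. Therefore
$$
\min_E\osc(L,E,k)\le\frac{2}{\sqrt{km}}\|Q'TQ\|_2\lesssim2^{-J/p}\sum_{j\le J}2^{j-J}x_j,
$$
where we used \eqref{e6} with $i=J$ and the bound $\|T_J\|_2\le2\eps_J$. The right side does not depend on the cells, and we arrive at
$$
k_m\omega_m(L)^p\lesssim\frac1m\sum_{j\le J}2^{p(j-J)}x_j^p.
$$
Since $k_m$ is nondecreasing, the numbers $m$ with the same $J$ lie in an interval $[m_0,2m_0]$, and the sum of their reciprocals is at most $2$. Summing over $m$ and using \eqref{e4}, we get $\sum_mk_m\omega_m(L)^p\lesssim\|T\|_p^p$. Finally, $\|L\|_{L^2}=\|T\|_2\le\|T\|_p$. \qed

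\section{Proof of Theorem~\ref{t3}. Sufficiency}\label{s5}
The stopping time argument in the next lemma is a variant of the decomposition into dyadic rings from \cite{CDPX}.

\begin{Lem}\label{l8}
Let $k\ge1$ and $\tau>0$. Call a cell $E$ heavy if $e_k(T_E)>\tau$, and light otherwise. Suppose that there are no $m$ pairwise disjoint heavy cells. Then there exist a partition $\Pp$ into $\lesssim m$ arcs of positive length and two partitions of $\T$ into $\lesssim m$ light cells, composed of arcs from $\Pp$, such that any two arcs $I,I'\in\Pp$ either lie together in one of these cells or satisfy
\begin{equation}\label{e7}
\dist(I,I')\ge2\min(|I|,|I'|).
\end{equation}
\end{Lem}
\begin{proof}
All sufficiently short arcs are light. Indeed, if arcs $I$ converge to a point $\zeta$, then the $L^2$-norm of $L$ on $(I\times I)\setminus\{(\zeta,\zeta)\}$ tends to zero, so $e_1(T_I)\to0$. The claim follows by compactness.

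Fix one of the two grids and go through its arcs by generations, from sufficiently short arcs up to $\T$. For an arc $\Delta$, let $\Delta^\circ$ be the result of deleting from $\Delta$ all selected arcs strictly contained in it. We select $\Delta$ if (a) both of its halves contain selected arcs, or if (b) condition (a) fails and $\Delta^\circ$ is heavy. The smallest dyadic arc containing two disjoint selected arcs is selected by (a). So, when (a) fails, the selected arcs strictly inside $\Delta$ have at most one maximal element, and $\Delta^\circ$ is indeed a cell.

The cells $\Delta^\circ$ arising in (b) are disjoint, so there are fewer than $m$ of them. All minimal selected arcs are of type (b). Hence there are also fewer than $m$ arcs of type (a). Let $\mathcal F$ consist of $\T$ and the selected arcs. The sets $\Delta^\circ$, where $\Delta$ is an unselected half of an arc from $\mathcal F$, form a partition of $\T$ into $\lesssim m$ light cells.

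Do this for both grids. Divide every arc of both families $\mathcal F$ into $32$ equal parts, and let $\Pp$ be the partition into half-open arcs generated by all these parts. Suppose that $I,I'\in\Pp$ share no cell in either partition. Take any $x\in I$, $y\in I'$, and choose the grid and the arc $\Delta$ as in \eqref{e1}. One of the points $x$, $y$ belongs to an arc from $\mathcal F$ contained in $\Delta$. Otherwise the smallest arcs from $\mathcal F$ containing $x$ and $y$ would coincide and contain $\Delta$ in one half, so that $x$ and $y$ would share a cell. Thus $\min(|I|,|I'|)\le|\Delta|/32\le|x-y|/2$, which gives \eqref{e7}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t3} (the right inequality).} Let $h$ be a positive integer to be chosen later. Let $J\ge h$ satisfy $2^J\ge k_1$. Among the numbers $m$ with $2^{J-4}<k_mm\le2^J$ choose one with the least $\omega_m(L)$, and put $k=k_m$, $y_J=2^{J/p}\omega_m(L)$. Since $k_m\le k_{m+1}$ and $k_{2m}\le2k_m$, this range contains all integers in $(M/2,M]$, where $M$ is the largest integer with $k_MM\le2^J$, and the sum of $k_m$ over the range is at least $2^{J-4}$. Each $m$ belongs to at most four ranges. Hence
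\begin{equation}\label{e8}
\sum_Jy_J^p\lesssim\|L\|_{\Bb_p}^p.
\end{equation}

Take $\tau>\sqrt{k+1}\,\omega_m(L)$. By Lemma~\ref{l6}, the assumption of Lemma~\ref{l8} holds. Let $\Pp$ be the partition it provides, and let $V$, $V'$ be the subspaces from Lemma~\ref{l7}. Put $i=J-h$ and $q=\lceil(\beta+1)h\rceil$. For each $I\in\Pp$ we enlarge $V$ and $V'$ as follows.
\begin{itemize}
\item For both light cells $E\supset I$, add $\chi_IY_E$ to $V'$. Here $Y_E\subset\chi_EL^2(\nu)$ is a subspace of dimension at most $k$ with $\|(1-P_{Y_E})T_E\|_2\le\tau$.
\item Add $\chi_I\Pi_q\ran(zT_i-T_iz)$ to $V'$, and $\chi_I\Pi_q\ran(zT_i^*-T_i^*z)$ to $V$.
\end{itemize}
Keep the notation $V$, $V'$, $Q$, $Q'$ for the enlarged spaces and their complementary projections. The spaces are still $\Pp$-local, and \eqref{e6} remains true. Since $\lg_r2^J\le\lg_r(16km)\lesssim k$, the operator $T-Q'TQ$ has rank at most $C_2h2^J$, where $C_2=C_2(p,r)$.

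The number $\|Q'TQ\|_2^2$ is the sum of $\|Q'\chi_IT\chi_{I'}Q\|_2^2$ over all $I,I'\in\Pp$. The pairs lying in a common light cell contribute at most $\sum_E\|Q'T_EQ\|_2^2\lesssim m\tau^2$. For the other pairs write $T=(T-T_i)+T_i$ and estimate the first term by \eqref{e6}. To handle the second term, fix $I$ and a point $c\in I$. Let $F$ be the union of the arcs $I'$ with $\dist(I,I')\ge2|I|$. The range of $(z-c)^qT_i-T_i(z-c)^q$ lies in the span of $\Pi_q\ran(zT_i-T_iz)$, which is annihilated by $Q'\chi_I$. Therefore
$$
\|Q'\chi_IT_i\chi_F\|_2=\|Q'\chi_I(z-c)^qT_i(z-c)^{-q}\chi_F\|_2\le2^{-q}\|\chi_IT_i\|_2.
$$
The same argument for $T_i^*$ applies to the pairs with $\dist(I,I')\ge2|I'|$. By \eqref{e7} no pairs are left, so the total contribution of $T_i$ is $\lesssim4^{-q}\eps_i^2$. Note that $2^{-q}\eps_i\le2^{-\beta J}2^{i-J}x_i$. Altogether,
$$
\|Q'TQ\|_2\lesssim\sqrt m\,\tau+2^{-\beta J}\sum_{j\le J-h}2^{j-J}x_j.
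$$
Let $h'$ be the least integer with $2^{h'}\ge C_2h+1$. The left side is at least $e_{2^{J+h'}-1}(T)$. Letting $\tau$ decrease to $\sqrt{k+1}\,\omega_m(L)$, we obtain
$$
x_{J+h'}\lesssim h^\beta\Bigl(y_J+\sum_{j\le J-h}2^{j-J}x_j\Bigr)+2^{-J}\|T\|_2.
$$
The finitely many $x_j$ not covered by this estimate satisfy $x_j\le2^{\beta j+1}\|T\|_2$. Raising to the power $p$, summing, and using \eqref{e8}, we see that for every $n$
$$
\sum_{j\le n}x_j^p\le C(p,r,\kappa,h)\|L\|_{\Bb_p}^p+C(p,r)\,(h^\beta2^{-h})^p\sum_{j\le n}x_j^p.
$$
Choose $h$ so that the last coefficient is at most $1/2$, let $n\to\infty$, and apply \eqref{e4}. \qed

\section{Commutators and Hankel products. Proof of Theorem~\ref{t1}}\label{s6}

\noindent{\bf Proof of Theorem~\ref{t1}.} We may replace $A_\phi$ by its adjoint $A_{\bar\phi}$. The operator $\bar\theta A_{\bar\phi}\colon K_\theta\to\overline{zK_\theta}$ is the truncated Hankel operator with symbol $\overline{\theta\phi}$, see Section~3 in \cite{Bes15}. It also has the symbol $\bar\psi$, because $zfg\in K_{\theta^2}$ for bounded $f,g\in K_\theta$. By Lemma~4.2 in \cite{Bes15}, valid for every inner function, this operator coincides up to unitary factors with the operator from $L^2(\sigma_+)$ to $L^2(\sigma_-)$ whose form on Lipschitz functions with separated supports has the kernel
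$$
\frac{\overline{\psi(y)}-\overline{\psi(x)}}{1-\bar yx}=-\overline{xL_\psi(x,y)}.
$$
The diagonal of $\T\times\T$ has zero measure with respect to $\sigma_-\times\sigma_+$. Hence $A_\phi\in\Ss^2$ if and only if $L_\psi\in L^2(\sigma_-\times\sigma_+)$. In this case $A_\phi$ has the same singular values as the operator $T$ with kernel $L_\psi$. The commutator $zT-Tz$ has the kernel $\psi(x)-\psi(y)$, so its rank is at most $2$. It remains to apply Theorem~\ref{t3} with $r=1$. \qed

\medskip

The case $r=1$ also covers the two-weight commutators of the Hilbert transform on the line. Let $\mu$, $\nu$ be measures on $\R$ that integrate $(1+x^2)^{-1}$. Transfer
\begin{equation}\label{e9}
\frac{d\mu(x)}{1+x^2},\qquad\frac{d\nu(x)}{1+x^2},\qquad\frac{(x+i)(y+i)}{2i}\,L(x,y)
\end{equation}
to $\T$ by the map $x\mapsto(x-i)/(x+i)$. Divided differences become divided differences, and the singular values of $T$ and of all its blocks $T_E$ are halved. For example, Theorem~\ref{t3} applies in this way to Rochberg's discrete Hilbert transform commutators. For them the Besov space criterion fails when $p<1$, as shown in \cite{Bes18}.

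\medskip

Now let $\mu=\nu$ be the normalized Lebesgue measure on $\T$. Let $P_+$ be the projection onto $H^2$ and $P_-=1-P_+$. For $f\in L^\infty(\T)$ we regard the Hankel operator $H_f=P_-fP_+$ and the Toeplitz operator $T_f=P_+fP_+$ as operators on $L^2(\T)$.

\begin{Cor}
Let $f,g\in L^\infty(\T)$, and let $T=H_f^*H_g$ or $T=T_fT_g-T_gT_f$. Then $zT-Tz$ has rank at most $4$. Write its kernel as $(x-y)L(x,y)$. For $0<p\le1$ and $k_m$ as in Theorem~\ref{t3} with $r=2$, we have $T\in\Ss^p$ if and only if $\|L\|_{\Bb_p}<\infty$.
\end{Cor}
\begin{proof}
We have $zP_+-P_+z=-(\cdot,\bar z)1$. The Leibniz rule applied to $P_+\bar fP_-gP_+$ and to $P_+(fP_+g-gP_+f)P_+$ gives the bound on the rank, along with an explicit formula for $L$. If $T\in\Ss^2$, then $L$ is its kernel. Conversely, suppose that $L\in L^2$, and let $\tilde T$ be the operator with kernel $L$. Then $T-\tilde T$ commutes with $z$, so it is multiplication by a function $u$. For $n\ge1$ we have $T\bar z^n=0$, and hence $\|u\|_{L^2}=\|\tilde T\bar z^n\|\to0$. Thus $T=\tilde T$, and Theorem~\ref{t3} applies.
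\end{proof}

\section{Oscillations of lower order. Proof of Theorem~\ref{t2}}\label{s7}
Let $0<p<1$. We work on the real line. The idea is to superpose $k+1$ layers of rank one operators. Each operator is spread over so many intervals that it is cheap in $\Ss^p$ and yet large on every one of them.

We will use a simple observation. Suppose that one of the sets $X$, $Y$ lies in $[0,t]$ and the other in $[2t,\infty)$. Expanding $1/(x-y)$ in a geometric series and using the $p$-triangle inequality, we see that
\begin{equation}\label{e10}
\|B\|_p\lesssim\|B\|_2\quad\text{if $B$ has the kernel}\quad\chi_X(x)f(x)\chi_Y(y)/(x-y).
\end{equation}

For $j\ge1$ let $A_j(x)=4^{-j}(x+2)$. These maps send $[0,1]$ onto disjoint subintervals of $[0,1]$. The \emph{$j$-th copy} of a set in $[0,1]$ is its image under $A_j$. The $j$-th copy of a measure is its image multiplied by $16^{-j}$, and that of a function $\psi$ is $4^j\psi\circ A_j^{-1}$. Copying preserves the $L^2$-norm of $\psi$ and the singular values of the operator with kernel $L_\psi$. It takes $w/(x-\zeta)$ to $w/(x-A_j\zeta)$.

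Fix a large integer $k$. For $1\le i\le k$ put
$$
n_0=2^{k^2},\qquad n_i=2^{n_{i-1}^2},\qquad w_0=1/n_0,\qquad w_i=n_i^{1/p-1}.
$$
Start with $X_{-1}=[0,1]$, $\psi_{-1}=0$, and the uniform probability measure $\mu_{-1}$ on the points $(u+\frac12)/(k+1)$, $0\le u\le k$. For $0\le i\le k$ let $X_i$, $\mu_i$, $\tilde\psi_i$ consist of the $j$-th copies of $X_{i-1}$, $\mu_{i-1}$, $\psi_{i-1}$ with $n_i<j\le2n_i$. Set $\psi_i=\tilde\psi_i+w_i/x$ on $X_i$.

We call the components of $X_i$ basic intervals. For an atom $a$ of $\mu_i$, let $r_a$ be the length of its basic interval divided by $4k+4$. A measure is \emph{close} to $\mu_i$ if it is obtained by moving each atom $a$ by at most $r_a$ and multiplying its mass by a number from $[1/2,2]$. Below, $C$ denotes various constants depending only on $p$.

\begin{Lem}\label{l9}
Let $k$ be sufficiently large. Suppose that $\mu$, $\nu$ are close to $\mu_k$ and have no common atoms. Let $T$ be the operator with kernel $L_{\psi_k}$. Then
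$$
\|\psi_k\|_{L^2(\mu)}\le\mu_k(\R)^{-1/2},\qquad\|T\|_p^p\lesssim k\,n_1\cdots n_k,\qquad s_{k+1}(T_I)\ge k^{-Ck}/n_0
$$
for every basic interval $I$ of $X_k$.
\end{Lem}
\begin{proof}
Let $b_i$ be the supremum of $\|\psi_i\|_{L^2(\mu)}\,\mu_i(\R)^{1/2}$ over measures close to $\mu_i$. For such measures $\|1/x\|_{L^2(\mu)}^2\le n_i\mu_{i-1}(\R)\le n_i$. Also $\mu_i(\R)\le16^{-n_i}\mu_{i-1}(\R)$. Therefore $b_i\le4^{-n_i}\sqrt{n_i}\,(b_{i-1}+w_i)$, and $b_i\le1$ by induction.

Let $t_i$ be the supremum of $\|T\|_p^p$ at step $i$. Split the operator into three parts. The first comes from $w_i/x$; it has rank one and norm at most $w_in_i$. The second consists of the $n_i$ diagonal blocks of $L_{\tilde\psi_i}$ and contributes at most $n_it_{i-1}$. The third is $L_{\tilde\psi_i}$ restricted to pairs of distinct copies. Since $b_{i-1}\le1$, the kernels $\tilde\psi_i(x)/(x-y)$ and $\tilde\psi_i(y)/(x-y)$ have $L^2$-norm $\lesssim1$ on each such pair. Repeated bisection of the range of $j$ divides the third part into blocks: for each $u$ with $1\le2^u<n_i$ there are $2^{-u}n_i$ blocks of $2^u\times2^u$ pairs. Estimate \eqref{e10} applies to both kernels on each block, so the third part contributes $\lesssim\sum_u2^{-u}n_i2^{up}\lesssim n_i$. Hence $t_0\le1$ and $t_i\le n_i(t_{i-1}+C)$ for $i\ge1$. This gives the second estimate.

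Let $I=A_{j_k}\cdots A_{j_0}[0,1]$. Undoing the copies, we may assume that $I=[0,1]$, that $\mu$, $\nu$ are close to $\mu_{-1}$, and that
$$
\psi_k(x)=\sum_{i=0}^k\frac{w_i}{x+d_i},\qquad d_0=2,\qquad d_i=d_{i-1}+2\cdot4^{j_0+\dots+j_{i-1}}.
$$
Note that $2d_{i-1}\le d_i\le4^{5n_{i-1}}$. Let $x_u$ and $y_u$ be the atoms of $\nu$ and $\mu$. The matrix $M=(L_{\psi_k}(x_u,y_v))$ equals $-X\operatorname{diag}(w_i)Y^t$, where $X=(1/(x_u+d_i))$ and $Y=(1/(y_u+d_i))$ are Cauchy matrices. The entries of $X^{-1}$ have moduli
$$
\frac{\prod_v(x_v+d_i)}{\prod_{v\ne u}|x_u-x_v|}\,\prod_{l\ne i}\frac{x_u+d_l}{|d_i-d_l|}\le(2d_i)^{k+1}(2k+2)^k\,3^k,
$$
and the same bound holds for $Y^{-1}$. For large $k$ we have $w_i\ge d_i^{2k+2}$ for all $i\ge1$. Consequently,
$$
\|M^{-1}\|\le k^{Ck}\sum_id_i^{2k+2}/w_i\le k^{Ck}(4^{k+1}n_0+k).
$$
All atoms have mass at least $1/(2k+2)$, and the third estimate follows.
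\end{proof}

\noindent{\bf Proof of Theorem~\ref{t2}.} For each large $k$ normalize the construction by putting
$$
\mu^{(k)}=\mu_k/\mu_k(\R),\qquad\psi^{(k)}=2^{-k}(k\,n_1\cdots n_k)^{-1/p}\mu_k(\R)\,\psi_k.
$$
Let $\mu$ and $\psi$ consist of the $l_k$-th copies of $\mu^{(k)}$ and $\psi^{(k)}$, where $\{l_k\}$ is an increasing sequence. We refer to these copies as pieces. Denote by $m_a$ the mass of an atom $a$ of $\mu$, and define $r_a$ in each piece as before. The sum of $m_a/r_a$ over the $k$-th piece is $4^{-l_k}$ times a number depending only on $k$. So we can arrange that $\sum_am_a/r_a\le1/10$. Note that $|a-b|\ge2(r_a+r_b)$ for distinct atoms.

Consider the Herglotz function
$$
F(z)=1+\int\frac{d\mu(t)}{t-z},
$$
and let $\nu$ be the measure representing $-1/F$. On $(a,a+r_a]$ we have $F(x)=u(x)-m_a/(x-a)$ with $|u-1|\le1/10$. Hence $F$ has a zero $a'$ there, and
$$
m_aF'(a')=u(a')^2+\sum_{b\ne a}\frac{m_am_b}{(b-a')^2}\in[1/2,2],
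$$
because the last sum is at most $1/100$. The function $F$ is meromorphic off the origin, increases between its poles, and is at least $1$ on $(-\infty,0)$. So it has no other zeros, and $\nu$ has no mass at the origin. Thus $\nu=\sum_a\delta_{a'}/F'(a')$. On every piece $\nu$ is close to $\mu$, and the two measures have no common atoms.

Let $T\colon L^2(\mu)\to L^2(\nu)$ have the kernel $L_\psi$. By Lemma~\ref{l9}, its $k$-th diagonal block has $\Ss^p$-norm $\lesssim2^{-k}$, and the norms of $\psi$ on the $k$-th piece in $L^2(\mu)$ and $L^2(\nu)$ are at most $2^{-k}$. Consider the kernel $\psi(x)/(x-y)$ with $x$ in the $k$-th piece and $y$ outside it. Its $L^2$-norm is $\lesssim2^{-k}\sqrt k$. Indeed, each earlier piece contributes $\lesssim1$ to $\int|x-y|^{-2}d\mu(y)$, and all later pieces together contribute $\lesssim1$. By \eqref{e10}, the same bound holds in $\Ss^p$. The kernel $\psi(y)/(x-y)$ is treated in the same way. Summing the $p$-th powers over $k$, we get $T\in\Ss^p$.

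Pass to the circle as in \eqref{e9}, and define $\theta$ by $\frac{1+\theta}{1-\theta}=-iF$. Since $\mu$ is singular, $\theta$ is inner, and $\mu$, $\nu$ turn into its Clark measures $\sigma_+$, $\sigma_-$. The measure $(\sigma_++\sigma_-)/2$ is a Clark measure of $\theta^2$, and $\psi$ is square summable with respect to it. By Clark's theorem \cite{Clark}, $\psi$ is the trace of a function from $K_{\theta^2}$, which we also denote by $\psi$. Put $\phi=\bar\theta\psi$. As in the proof of Theorem~\ref{t1}, we have $A_\phi\in\Ss^p(K_\theta)$.

The $k$-th piece has $M_k=n_0n_1\cdots n_k$ basic intervals. The numbers $v_i=2n_i^2+2$ satisfy $v_i\le2^{v_{i-1}}$ and $M_k\le v_k$. Hence $\log^*M_k\le k+\log^*v_0\le2k$ for large $k$, and so $k_m\le k$ for all $m\le M_k$. For these $m$, Lemma~\ref{l6} bounds the oscillation of order $k_m$ on the image of a basic interval $I$ from below by $s_{k+1}(T_I)/(2\sqrt{k+1})$. Now Lemma~\ref{l9} and our normalization give
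$$
\sum_{m\le M_k}\omega_m(L_\psi)^p\ge M_k\,\frac{k^{-Ck}}{n_0^p\,n_1\cdots n_k}=k^{-Ck}\,2^{(1-p)k^2}.
$$
The right side tends to infinity with $k$. \qed

\end{document}
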